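\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\begin{center}
\vskip 2.5cm
{\Large\bf On cubic factorized Feynman rules\\[1ex] in perturbative quantum gravity}
\vskip 3cm
{\bf Abstract}
\end{center}
\begin{quote}
Gravity coupled to a 2-form and a dilaton has Feynman rules in which left and right indices are never contracted with each other, but the known rules of this kind contain infinitely many vertices. We show that the double field theory Lagrangian is a cubic polynomial in two densities of weight one third. From it we derive factorized Feynman rules, including ghosts, that have only cubic vertices and hold at every loop order. They use two symmetric left and two symmetric right auxiliary tensors. Using only tree amplitudes, we prove that no smaller set of two-index auxiliary fields suffices, and that without auxiliary tensors the lowest possible degree of a factorized Lagrangian in $D\geq 5$ dimensions lies between $D-2$ and $6D+3$. A lower bound linear in $D$ also holds for pure Einstein gravity, with no factorization assumed.
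\end{quote}
\end{titlepage}

\section{Introduction}

When the Einstein-Hilbert action is expanded around flat space, the resulting Feynman rules are worse than those of Yang-Mills theory in two respects. They contain a new vertex at every order in the fluctuation, and they tangle the two indices of the graviton. The tree amplitudes show that the second complication is spurious. If each polarization is written as $\epsilon_a\bar\epsilon_{\bar b}$, the KLT relations \cite{KLT} imply that the `left' vectors $\epsilon$ are never contracted with the `right' vectors $\bar\epsilon$. We call a Lagrangian \emph{factorized} if, term by term, it contracts left indices only with left ones and right indices only with right ones.

Each complication has been removed separately. Factorized Lagrangians go back to Siegel \cite{Siegel} and to Bern and Grant \cite{BernGrant}. For the low-energy theory of the closed string,
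\be\label{sugra}
 S=\int dx\,\sqrt{-g}\,e^{-2\phi}\Big[R+4(\partial\phi)^2-\frac1{12}H^2\Big]\;,
\ee
Hohm \cite{Hohm} proved that the T-duality invariance of double field theory \cite{HZ,HZ2,HHZ} gives factorization to all orders. His Lagrangian is non-polynomial, and he asked for a natural set of auxiliary fields that would make it cubic. The factorized expansions developed since then \cite{Boels,CR1,CKL} also have vertices of arbitrarily high order.

Cubic actions for pure gravity, on the other hand, follow from the first-order formalism \cite{Deser}. The work closest to ours is that of Cheung and Remmen \cite{CR2}, who derived cubic Feynman rules using a three-index auxiliary field. They noticed that their action admits a left-right index assignment, but also that this is no longer manifest once the kinetic terms are diagonalized. They gave a second cubic action, with two-index auxiliary fields acting as Lagrange multipliers, whose graviton propagator is not factorized. In double field theory there is a Palatini formulation \cite{JMV}, and the $\alpha'$-deformed theory of \cite{HSZ} is cubic in an unconstrained double metric, though not in the dilaton. A different line of work builds gravity from gauge theory Lagrangians \cite{BDHK,DHP,BCDH}, most recently in a cubic form obtained from cubic formulations of the gauge theories \cite{derived}.

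Any rational Lagrangian becomes cubic if enough multipliers are introduced. The purpose of this note is to remove both complications at once with a minimal set of fields, and to prove that these fields are needed. To our knowledge neither has been done before. Our starting point, in sec.~2, is that the double field theory Lagrangian is a homogeneous cubic polynomial in
\be\label{densities}
 \sigma=e^{-2d/3}\;,\qquad \cW^{MN}=e^{-2d/3}\,\cH^{MN}\;,
\ee
where $\cH$ is the generalized metric and $d$ the T-duality invariant dilaton. The constraint on these variables is quadratic, and their gauge transformations are linear. In sec.~3 we use this to derive cubic, factorized Feynman rules for (\ref{sugra}) at all loop orders, displayed in (\ref{L2}) and (\ref{L3}). Besides the ghosts, the fields are
\be\label{fields}
 h_{a\bar b}\,,\ \ \varphi\qquad\text{and the symmetric auxiliary tensors}\qquad
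 m_{ab}\,,\ \ \lambda_{ab}\,,\ \ m_{\bar a\bar b}\,,\ \ \lambda_{\bar a\bar b}\;.
\ee

In sec.~4 we prove two converse statements for $D\geq5$. They assume only that the tree amplitudes come out right, and so they cover all local field redefinitions and factorized gauge choices. First, if $h_{a\bar b}$ is accompanied only by scalars and vectors, the lowest possible degree $N_{\rm min}$ of a factorized Lagrangian obeys
\be\label{bounds}
 D-2\ \leq\ N_{\rm min}\ \leq\ 6D+3\;.
\ee
The non-polynomiality found in \cite{Hohm} therefore cannot be removed by any change of field basis that works in all dimensions. Second, a cubic factorized Lagrangian whose auxiliary fields have at most two indices needs at least two symmetric left and two symmetric right tensors, which is the content of (\ref{fields}).

\section{T-duality and cubic field variables}

In this section we recall the generalized metric form of (\ref{sugra}) and rewrite it in the variables (\ref{densities}). We then split the indices into left and right and identify the independent part of the constraint.

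\subsection{Double field theory and densities of weight one third}

The fields of (\ref{sugra}) combine into
\be
 \cH^{MN}=\begin{pmatrix} g-bg^{-1}b& bg^{-1}\\ -g^{-1}b& g^{-1}\end{pmatrix},\qquad
 e^{-2d}=\sqrt{-g}\,e^{-2\phi}\;.
\ee
The indices $M,N=1,\ldots,2D$ are moved with the $O(D,D)$ metric $\eta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\cH^{MP}\cH_{PN}=\delta^M{}_N$. Throughout we solve the strong constraint by $\partial_M=(0,\partial_i)$. Up to a total derivative the Lagrangian of (\ref{sugra}) is then \cite{HHZ}
\be\label{DFT}
\begin{split}
 \cL=e^{-2d}\Big(&\,\frac18\cH^{MN}\partial_M\cH^{PQ}\partial_N\cH_{PQ}
 -\frac12\cH^{MN}\partial_N\cH^{PQ}\partial_Q\cH_{MP}\\
 &-2\,\partial_Md\,\partial_N\cH^{MN}+4\,\cH^{MN}\partial_Md\,\partial_Nd\Big)\;.
\end{split}
\ee
Diffeomorphisms and 2-form gauge transformations act by generalized Lie derivatives with parameter $\xi^M$, under which $\cH$ has weight zero and $e^{-2d}$ has weight one \cite{HHZ}. For the variables (\ref{densities}) this gives
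\be\label{gauge}
\begin{split}
 \delta\sigma&=\xi^P\partial_P\sigma+\tfrac13\,\partial_P\xi^P\,\sigma\;,\\
 \delta\cW^{MN}&=\xi^P\partial_P\cW^{MN}+\tfrac13\,\partial_P\xi^P\,\cW^{MN}
 +\Omega^M{}_P\cW^{PN}+\Omega^N{}_P\cW^{MP}\;,
\end{split}
\ee
where $\Omega^M{}_P=\partial^M\xi_P-\partial_P\xi^M$. The constraint on $\cH$ becomes
\be\label{constraint}
 \cW^{MP}\cW_{PN}=\sigma^2\,\delta^M{}_N\;.
\ee

No term of (\ref{DFT}) has more than three factors of $\cH$, which suggests distributing $e^{-2d}=\sigma^3$ equally among them. We have to check that the derivatives of $\sigma$ so produced do not bring in inverse powers of $\sigma$. Let $Z=\cW^{MN}\partial_M\sigma\,\partial_N\sigma$. From $\cH^{PQ}\cH_{PQ}=2D$ and $\cH^{PQ}\partial_M\cH_{PQ}=0$ we obtain
\be\label{id1}
 \cW^{MN}\partial_M\cW^{PQ}\partial_N\cW_{PQ}
 =\sigma^3\,\cH^{MN}\partial_M\cH^{PQ}\partial_N\cH_{PQ}+2D\,Z\;.
\ee
For the second structure the terms linear in $\partial\sigma$ are
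\be
 \sigma^2\,\partial_Q\sigma\,\partial_P\cH^{PQ}
 +\sigma^2\,\partial_N\sigma\,\cH^{MN}\cH^{PQ}\partial_Q\cH_{MP}\;.
\ee
They cancel, because $\cH^{MN}\partial_Q\cH_{MP}=-\partial_Q\cH^{MN}\cH_{MP}$. Hence
\be\label{id2}
 \cW^{MN}\partial_N\cW^{PQ}\partial_Q\cW_{MP}
 =\sigma^3\,\cH^{MN}\partial_N\cH^{PQ}\partial_Q\cH_{MP}+Z\;.
\ee
Finally, with $\partial_Md=-\frac32\sigma^{-1}\partial_M\sigma$, the two dilaton terms of (\ref{DFT}) are $3\sigma\,\partial_M\sigma\,\partial_N\cW^{MN}-3Z$ and $9Z$. The total coefficient of $Z$ is $-\frac D4+\frac12-3+9$, and so
\be\label{cubic}
\begin{split}
 \cL={}&\frac18\cW^{MN}\partial_M\cW^{PQ}\partial_N\cW_{PQ}
 -\frac12\cW^{MN}\partial_N\cW^{PQ}\partial_Q\cW_{MP}\\
 &+3\,\sigma\,\partial_M\sigma\,\partial_N\cW^{MN}
 +\frac{26-D}{4}\,\cW^{MN}\partial_M\sigma\,\partial_N\sigma\;.
\end{split}
\ee
This form is cubic, background independent and manifestly $O(D,D)$ covariant. We attach no meaning to the number 26, since $D$ will drop out of the Feynman rules.

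The same substitution works for the bosonic sector of heterotic supergravity with $n$ gauge vectors. In the formulation of \cite{HK} the Lagrangian is (\ref{DFT}) for $O(D,D+n)$, which replaces $2D$ by $2D+n$ in (\ref{id1}), plus four terms containing the totally antisymmetric structure constants $f_{MNP}$. Three of these have no derivatives and at most three factors of $\cH$. The fourth is proportional to $e^{-2d}f^M{}_{NK}\cH^{NP}\cH^{KQ}\partial_P\cH_{QM}$, which equals $f^M{}_{NK}\cW^{NP}\cW^{KQ}\partial_P\cW_{QM}$ because $f^M{}_{NM}=0$. This Lagrangian is therefore also cubic in $\sigma$ and $\cW$. In the following we set $n=0$.

\subsection{Left-right variables and the constraint}

We expand around Minkowski space with $b=d=0$. For a vector $V^M=(\tilde v_i,v^i)$ we define left and right components $V^a=(v^a-\tilde v^a)/\sqrt2$ and $V^{\bar a}=(v^{\bar a}+\tilde v^{\bar a})/\sqrt2$, and we write $A=(a,\bar a)$. In this basis the background generalized metric is $G=\mathrm{diag}(G_{ab},G_{\bar a\bar b})$, two copies of the mostly plus Minkowski metric. Moreover,
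\be
 \eta=JG\;,\qquad J=\mathrm{diag}(-1,1)\;,\qquad
 \partial_M\ \to\ \tfrac1{\sqrt2}\,\partial_A\;,
\ee
where $\partial_a$ and $\partial_{\bar a}$ both denote the ordinary derivative. Thus $\partial^a\partial_a=\partial^{\bar a}\partial_{\bar a}=\square$ and $\partial^A\partial_A=2\square$. From now on the indices $A,B,\ldots$ are moved with $G$, and matrix products and traces refer to $G$. Since $G$ and $J$ are block-diagonal, every expression written in this notation is factorized.

We decompose
\be\label{split}
 \sigma=1+\varphi\;,\qquad \cW=\sigma+m+h\;,\qquad
 m_{AB}=\begin{pmatrix}m_{ab}&0\\0&m_{\bar a\bar b}\end{pmatrix},\qquad
 h_{AB}=\begin{pmatrix}0&h_{a\bar b}\\ h_{b\bar a}&0\end{pmatrix},
\ee
with $m$ symmetric. The analogous block decomposition of $\cH$ is standard, see for instance \cite{HZ3,CKL}. Lowering both indices of $\cW$ with $\eta$ gives $J\cW J=\sigma+m-h$. The diagonal and off-diagonal blocks of (\ref{constraint}) are therefore
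\be\label{blocks}
 m=q\equiv\tfrac12\big(h^2-m^2\big)-\varphi\,m\;,\qquad\qquad [h,m]=0\;.
\ee
As $q$ is quadratic in the fluctuations, the first equation has a unique solution by iteration,
\be\label{mstar}
 m_*=\sqrt{\sigma^2+h^2}-\sigma\;.
\ee
This solution commutes with $h$, so the second equation follows from the first. We conclude that $h_{a\bar b}$ and $\varphi$ are unconstrained field variables, and that multipliers are needed only for the diagonal blocks.

Let us relate $h$ to the variable $e$ of \cite{Hohm}, which is defined by $g+b=G+(1-\frac12e)^{-1}e$. In our basis, the vectors $(\tilde v,v)=(-(g+b)^tv,\,v)$, which span the eigenspace of $\cH\eta$ with eigenvalue $-1$, take the form $(w,-\frac12e^tw)$. If we regard $e$ as an off-diagonal matrix as in (\ref{split}), it follows that $\cH J=(1-\frac12e)J(1-\frac12e)^{-1}$, and hence
\be\label{cayley}
 \cH=\frac{1-\frac12e}{1+\frac12e}\;,\qquad\qquad h=-\frac{\sigma\,e}{1-\frac14e^2}\;.
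\ee

\section{Cubic Feynman rules}

In this section we expand (\ref{cubic}) and fix the gauge, with $m$ standing for the function $m_*(h,\varphi)$. Only in the last step do we promote $m$ to an independent field. In this way the gauge fixing takes place in the ordinary theory (\ref{sugra}).

\subsection{The action in terms of the fluctuations}

We set $k=m+h$ and $\tilde k=m-h$. Inserting (\ref{split}) into (\ref{cubic}) gives, exactly,
\be\label{LT}
 \cL=\tfrac12\big(T^A{}_A+T\big)+\tfrac12\,k^{AB}T_{AB}+\tfrac12\,\varphi\big(T^A{}_A+T\big)\;,
\ee
with the bilinears
\be\label{TAB}
\begin{split}
 T_{AB}={}&\tfrac18\tr\big(\partial_Am\,\partial_Bm-\partial_Ah\,\partial_Bh\big)
 -\tfrac12\,\partial_Bk^{CE}\,\partial_E\tilde k_{AC}
 +\tfrac14\,\partial_A\varphi\,\partial_B\tr m\\
 &-\tfrac12\,\partial_B\varphi\,\partial^C\tilde k_{AC}
 -\tfrac12\,\partial_Bk_{AC}\,\partial^C\varphi+6\,\partial_A\varphi\,\partial_B\varphi\;,\\[1ex]
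 T={}&3\,\partial_A\varphi\,\big(\partial^A\varphi+\partial_Bk^{AB}\big)\;.
\end{split}
\ee
The four terms of (\ref{cubic}) contribute $\frac D4$, $-\frac12$, $0$ and $\frac{26-D}4$ to the coefficient $6$, which is how $D$ cancels.

Next we simplify the first term of (\ref{LT}), writing $\simeq$ for equality up to total derivatives. There is no mixing between $m$ and $h$, since
\be
 \partial^Ak^{CE}\,\partial_E\tilde k_{AC}\ \simeq\
 \partial_Em^{CE}\,\partial^Am_{AC}-\partial_Eh^{CE}\,\partial^Ah_{AC}\;.
\ee
The terms involving $\varphi$ in $T^A{}_A+T$ are
$9\,\partial_A\varphi\,\partial^A\varphi+\partial_A\varphi\,\partial_B(3h^{AB}+2m^{AB})+\frac14\partial_A\varphi\,\partial^A\tr m$.
Completing the square we find
\be\label{quad}
 \tfrac12\big(T^A{}_A+T\big)\ \simeq\ \tfrac14\,h^{a\bar b}\square h_{a\bar b}-\tfrac92\,\varphi\square\varphi
 +\tfrac14F^AF_A+m^{AB}Y_{AB}\;,
\ee
where
\be\label{FY}
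\begin{split}
 F_A&=\partial^Bh_{AB}+3\,\partial_A\varphi\;,\\
 Y_{AB}&=-\tfrac18\square m_{AB}+\tfrac14\,\partial_A\partial^Cm_{BC}-\tfrac14\,G_{AB}\square\varphi-\partial_A\partial_B\varphi\;.
\end{split}
\ee

As a check, we put $h=-e$ and $3\varphi=-2d$, which hold to lowest order. The first three terms of (\ref{quad}) then give the free action of \cite{HZ}. The terms of (\ref{LT}) with three factors of $h$ are
\be
 -\tfrac14\,h^{a\bar b}\Big(\partial_ah^{c\bar d}\,\partial_{\bar b}h_{c\bar d}
 -\partial_ch_{a\bar d}\,\partial_{\bar b}h^{c\bar d}
 -\partial_ah^{c\bar d}\,\partial_{\bar d}h_{c\bar b}\Big)\;,
\ee
in agreement with the cubic coupling of \cite{HZ,Hohm}.

\subsection{Gauge fixing and ghosts}

We replace $\xi^A$ in (\ref{gauge}) by $\sqrt2\,c^A$, where $c^A$ is the ghost. Then $\Omega=\omega-\gamma$, where $\omega$ is antisymmetric and block-diagonal while $\gamma$ is symmetric and off-diagonal,
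\be
 \omega_{ab}=\partial_ac_b-\partial_bc_a\;,\qquad
 \omega_{\bar a\bar b}=\partial_{\bar a}c_{\bar b}-\partial_{\bar b}c_{\bar a}\;,\qquad
 \gamma_{a\bar b}=\partial_ac_{\bar b}+\partial_{\bar b}c_a\;.
\ee
The last two terms of $\delta\cW$ become $[\omega,\cW]-\{\gamma,\cW\}$. The BRST variations are thus $sh=-2\gamma+s_2h$ and $s\varphi=\frac13\partial_Ac^A+s_2\varphi$, with the bilinear parts
\be\label{s2}
\begin{split}
 s_2h&=c^A\partial_Ah+\tfrac13\,\partial_Ac^A\,h+[\omega,h]-2\varphi\,\gamma-\{\gamma,m\}\;,\\
 s_2\varphi&=c^A\partial_A\varphi+\tfrac13\,\partial_Ac^A\,\varphi\;.
\end{split}
\ee
Let $\hat\partial=J\partial$, so that $\hat\partial^A\hat\partial_A=2\square$ and $\hat\partial^A\partial_A=0$. From (\ref{FY}) we compute
\be\label{sF}
 \hat\partial^AF_A=0\;,\qquad
 sF_A=-2\square c_A+\hat\partial_A\hat\partial^Bc_B+R_A\;,\qquad
 R_A\equiv\partial^B(s_2h)_{AB}+3\,\partial_A(s_2\varphi)\;.
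\ee

The gauge symmetry is reducible, because parameters of the form $\hat\partial^A\chi$ act trivially. The transformations close off shell on the Courant bracket, whose Jacobiator is such a trivial parameter \cite{HZ2,RW}. Consequently $s$ is nilpotent off shell once we include a commuting ghost for ghosts $\chi$, with
\be
 sc^A=\hat\partial^A\chi+(\text{terms quadratic in }c)\;.
\ee
We will not need the form of $s\chi$. Following the standard procedure for first-stage reducible theories \cite{BV}, we introduce trivial pairs $s\zeta_A=\beta_A$, $s\psi=\pi'$ and $s\rho=\pi$. Here $\zeta$, $\psi$ and $\rho$ have ghost numbers $-1$, $-2$ and $0$. We add to $\cL$ the variation of
\be
 \Psi=\zeta^A\big(F_A+\beta_A+\hat\partial_A\rho\big)+\psi\,\big(\hat\partial^Ac_A+\pi\big)\;,
\ee
which to lowest order imposes the gauge condition of \cite{Siegel,Hohm}. This variation is
\be
 s\Psi=\beta^A\big(F_A+\beta_A+\hat\partial_A\rho\big)-\zeta^A\big(sF_A+\hat\partial_A\pi\big)
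 +\pi'\big(\hat\partial^Ac_A+\pi\big)+\psi\,\hat\partial_A\,sc^A\;.
\ee
The field $\pi'$ sets $\pi=-\hat\partial^Ac_A$. Eliminating also $\beta$ and using (\ref{sF}), we obtain
\be\label{gf}
 s\Psi\ \simeq\ -\tfrac14F^AF_A+2\,\zeta^A\square c_A-\zeta^AR_A
 -\tfrac14\,\hat\partial^A\rho\,\hat\partial_A\rho+\psi\,\hat\partial_A\,sc^A\;.
\ee

The last two terms can be dropped. The field $\rho$ is free. The field $\chi$ occurs only in the kinetic term $2\psi\square\chi$, so the $\psi$ leg of the vertex $\psi cc$ has nothing to be contracted with. These three fields contribute only constant determinants.

\subsection{Left-right factorization to all loop orders}

We now treat $m$ as independent and add $\tr\lambda(m-q)$, where $\lambda$ is symmetric and block-diagonal. On the constraint we may replace the term $m^{AB}Y_{AB}$ of (\ref{quad}) by $q^{AB}Y_{AB}$, which amounts to a shift of $\lambda$. The sum of (\ref{LT}) and (\ref{gf}) then becomes $\cL^{(2)}+\cL^{(3)}$, with
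\begin{align}
 \cL^{(2)}&=\tfrac14\,h^{a\bar b}\square h_{a\bar b}-\tfrac92\,\varphi\square\varphi+\lambda^{AB}m_{AB}+2\,\zeta^A\square c_A\;,\label{L2}\\[1ex]
 \cL^{(3)}&=\tfrac12\,k^{AB}T_{AB}+\tfrac12\,\varphi\big(T^A{}_A+T\big)+q^{AB}\big(Y_{AB}-\lambda_{AB}\big)-\zeta^AR_A\;.\label{L3}
\end{align}
The quantities $q$, $T_{AB}$, $T$, $Y$ and $R$ are given in (\ref{blocks}), (\ref{TAB}), (\ref{FY}) and (\ref{sF}). There are no further terms. For the weight $e^{iS}$ the propagators are
\be\label{props}
\begin{aligned}
 \vev{h_{a\bar b}\,h_{c\bar d}}&=-\frac{2i}{p^2}\,G_{ac}G_{\bar b\bar d}\;,&\qquad
 \vev{\varphi\,\varphi}&=\frac{i}{9p^2}\;,\\
 \vev{m_{ab}\,\lambda_{cd}}&=i\,G_{a(c}G_{d)b}\;,&
 \vev{c_a\,\zeta_b}&=-\frac{i}{2p^2}\,G_{ab}\;,
\end{aligned}
\ee
together with the barred copies of the second line. The physical graviton, 2-form and dilaton states are spanned by
\be\label{states}
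 h_{a\bar b}=\epsilon_a\bar\epsilon_{\bar b}\,e^{ip\cdot x}\;,\qquad \varphi=0\;,\qquad
 p^2=p\cdot\epsilon=p\cdot\bar\epsilon=0\;.
\ee

Let us prove that these rules give the same Green's functions of $h$ and $\varphi$ as the gauge-fixed theory (\ref{sugra}), at any number of loops in dimensional regularization. We orient each auxiliary line from its $\lambda$ end to its $m$ end. The only vertex containing $\lambda$ is $-\tr\lambda q$, so at most one auxiliary line leaves any vertex. A connected set of auxiliary lines therefore either contains a cycle or is a tree directed towards a single vertex without $\lambda$.

In the first case all vertices on the cycle are of type $\tr\lambda q$. Neither they nor the auxiliary propagators depend on momenta, so the loop gives $\int d^D\ell\,1=0$. In the second case each line, together with the vertex from which it leaves, replaces $m$ by $q$. The sum over trees is then the iterative solution of $m=q$. Its effect is to substitute $m_*$ for $m$ in the remaining vertices, and this gives back the sum of (\ref{LT}) and (\ref{gf}), as claimed.

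Every propagator and vertex is a finite sum of products of a left and a right tensor. The integrand of any graph with external states (\ref{states}) thus takes the form
\be
 \frac{\sum_\alpha n_\alpha(\epsilon,p,\ell)\;\bar n_\alpha(\bar\epsilon,p,\ell)}{\prod_I P_I^2}\;,
\ee
where $n_\alpha$ and $\bar n_\alpha$ are polynomials, $\ell$ denotes the loop momenta and $I$ runs over the lines that are not auxiliary. This is a statement about integrands: loop integration can turn $\ell_a\ell_{\bar b}$ into a mixed metric.

\section{Necessity of the auxiliary fields}

In this section we ask whether the same amplitudes could be obtained with fewer fields. We first isolate a family of amplitudes that probes only a small part of any candidate Lagrangian. We then use it to bound the degree in the absence of auxiliary tensors, and finally to count the auxiliary tensors of a cubic Lagrangian.

\subsection{Ring amplitudes}

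We consider Lagrangians for finitely many tensor fields. A field has type $(p,\bar p)$ and rank $p+\bar p$ if it has $p$ left and $\bar p$ right indices. We call such a Lagrangian \emph{admissible} if the following conditions hold.
\begin{itemize}
\item It starts at quadratic order, with an invertible quadratic form, and at each order in the fields it is polynomial in derivatives.
\item All indices are contracted with $G^{ab}$ or $G^{\bar a\bar b}$.
\item It contains a field $h_{a\bar b}$ whose transverse components have the kinetic term in (\ref{L2}), up to terms with more derivatives.
\item Its tree amplitudes for the states (\ref{states}) agree with those of sec.~3, as rational functions of complex momenta.
\end{itemize}
The coefficients may depend on $D$ in any way. We assume no gauge symmetry and no off-shell relation to (\ref{sugra}). The \emph{degree} of the Lagrangian is the largest number of fields in any term.

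Let all momenta lie in the three directions $x^0,x^1,x^2$, and label the other $r=D-3$ axes by $j$ for left indices and by $\bar\jmath$ for right indices. Reflections and permutations of these axes fix the momenta. They are therefore symmetries of all propagators and vertices, separately on the left and on the right. We define the \emph{charge} of a field component to be the set of axes that occur an odd number of times among its indices. By the reflection symmetry, charges are conserved modulo two.

For even $n$ with $4\leq n\leq 2r$, consider a polygon whose $n$ corners are the axes $1,\bar1,2,\bar2,\ldots$, in this order. To each side we attach an external leg polarized along its two corners,
\be\label{ring}
 h_{1\bar1}(p_1)\,,\quad h_{2\bar1}(p_2)\,,\quad h_{2\bar2}(p_3)\,,\quad\ldots\,,\quad h_{1\,\overline{n/2}}(p_n)\;.
\ee
We call the corresponding amplitude the \emph{ring amplitude} $A_n$. The corresponding multilinear term of the Lagrangian is the \emph{ring vertex} $V_n$, a polynomial in the products $p_i\cdot p_j$. Polarizations of this kind are known to select sigma model amplitudes \cite{MS,CSW}.

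Suppose now that $h$ is the only field of rank two or higher. A non-empty proper subset of the legs forms a collection of arcs, and its total charge is the set of their endpoints. A line of a tree graph can carry this charge only if there is a single arc, with one left endpoint $j$ and one right endpoint $\bar l$. The line must then be $h_{j\bar l}$. Every vertex of the graph consequently divides the polygon into arcs of odd length and is itself a ring vertex. We conclude that $A_n$ is computed from the vertices $V_4,\ldots,V_n$ and the transverse propagator of $h$ alone.

We need a family of Lagrangians for comparison. Let
\be\label{f}
 f(x)=\sum_{i\geq0}f_i\,x^i\;,\qquad f_0=f_1=1\;,\qquad f(x)f(-x)=1\;,
\ee
as in the general parametrization of the chiral Lagrangian \cite{KNT}. The odd coefficients $f_3,f_5,\ldots$ are free, and the even ones are fixed by
\be\label{feven}
 2f_n=-\sum_{i=1}^{n-1}(-1)^if_if_{n-i}\qquad(n\text{ even})\;.
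\ee
Since $Jf(h)J=f(-h)$, the matrix $\cH=f(h)$ satisfies the constraint. We insert it into (\ref{DFT}), with $\sigma=1+\varphi$, and add $-\frac14F^AF_A$. The result $\cL_f$ is admissible, because tree amplitudes do not depend on the field basis or the gauge.

On the components $h_{j\bar l}$, with all other fields zero, only the first term of (\ref{DFT}) survives, and $\cL_f=\frac18\tr\big(\partial^if(h)\,\partial_if(-h)\big)$. A trace of the polarization matrices (\ref{ring}) is non-zero only if they are multiplied in cyclic order, in either direction. The ring vertices of $\cL_f$ are thus
\be\label{Vf}
 V^f_n=\frac12\sum_{1\leq j<l\leq n}(-1)^{l-j}\,f_{l-j}\,f_{n-l+j}\;X_{jl}\;,\qquad
 X_{jl}=(p_j+\cdots+p_{l-1})^2\;.
\ee
Off shell the $X_{jl}$ are linearly independent. Indeed, if we solve momentum conservation by $p_j=y_{j+1}-y_j$, then $X_{jl}=(y_j-y_l)^2$ is the only one that contains $y_j\cdot y_l$. Those with $l-j=1$ or $n-1$ are the squares $p_i^2$. In particular, since $f_2=\frac12$,
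\be\label{A4}
 A_4=\tfrac18(s+t)\;,\qquad s=(p_1+p_2)^2\;,\quad t=(p_2+p_3)^2\;.
\ee

We close this subsection with a kinematical fact. \emph{If $n\geq4$ and $U=\sum_{i<j}c_{ij}\,p_i\cdot p_j$ vanishes for generic complex null momenta in three dimensions with zero sum, then momentum conservation implies that $U$ is a linear combination of the $p_i^2$.}

To be precise about `generic', we write the momenta as $p_i=u_iu_i^t$, with two-component spinors $u_i$ that span $\mathbb C^2$. Momentum conservation says that the rows of the matrix $(u_1,\ldots,u_n)$ span a null plane in $\mathbb C^n$. By Witt's theorem $O(n,\mathbb C)$ acts transitively on such matrices. As $u_1\to-u_1$ does not change the momenta, the set of momentum configurations is an image of the connected group $SO(n,\mathbb C)$ and hence irreducible. It contains the generic four-point configurations, in which all but four of the momenta vanish. These show that no propagator denominator vanishes on the whole set. A polynomial that vanishes away from the poles therefore vanishes on the whole set.

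Evaluating $U$ on a four-point configuration with legs $i,j,k,l$ and arbitrary Mandelstam invariants gives $c_{ij}+c_{kl}=c_{ik}+c_{jl}=c_{il}+c_{jk}$. It follows that $a_i=\frac12(c_{ij}+c_{ik}-c_{jk})$ does not depend on $j$ and $k$, and that $c_{ij}=a_i+a_j$. Then $U=\sum_ia_i\,p_i\cdot\sum_{j\neq i}p_j=-\sum_ia_i\,p_i^2$, which proves the claim.

\subsection{Lagrangians without auxiliary tensors}

We now prove the following statement.

\noindent{\bf (A)} \emph{Let $h$ be the only field of rank two or higher in an admissible Lagrangian. For every integer $\nu$ with $2\leq\nu\leq D-3$, there is a non-zero two-derivative vertex with more than $\nu$ and at most $2\nu$ legs.}

The first step is to show that there is a series (\ref{f}) such that
\be\label{match}
 V_n=V_n^f+O(p^4)\qquad\text{for all even }n\text{ with }4\leq n\leq2r\;.
\ee
We use induction on $n$, and assume that (\ref{match}) holds for all smaller rings. Consider a graph for $A_n$ with $v>1$ vertices. It has $v-1$ propagators and involves only smaller ring vertices. Under a common rescaling of the momenta it therefore starts at order $p^2$, where it equals the corresponding graph of $\cL_f$. The amplitude of $\cL_f$ is homogeneous of degree two. Equality of the amplitudes then requires that $V_n$ has no constant term, and that the part $U$ of $V_n-V_n^f$ of order $p^2$ vanishes on shell.

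By the fact proved above, $U$ is a linear combination of the $p_i^2$. Both $V_n$ and $V_n^f$ are invariant under those symmetries of the polygon that map left corners to left corners, because these are realized by permutations of the axes. This group acts transitively on the sides. Averaging over it gives $U=\kappa\sum_ip_i^2$ for some constant $\kappa$. We now replace $f_{n-1}$ by $f_{n-1}-2\kappa$ and adjust the higher even coefficients according to (\ref{feven}). By (\ref{Vf}) this adds $\kappa\sum_ip_i^2$ to $V_n^f$ and leaves the smaller ring vertices unchanged. This completes the induction.

For the second step, suppose that (A) fails for some $\nu$. By (\ref{match}) and the independence of the $X_{jl}$,
\be
 f_i\,f_{n-i}=0\qquad\text{for }1\leq i\leq n-1\text{ and all even }n\text{ with }\nu<n\leq2\nu\;.
\ee
Taking $i=1$ gives $f_{n-1}=0$, and (\ref{feven}) gives $f_n=0$. Hence $f_i=0$ for all $i$ with $\nu<i\leq2\nu$. Let $\mu$ be the largest index not exceeding $\nu$ for which $f_\mu\neq0$. We have $\mu\geq1$ because $f_1=1$. The coefficient of $x^{2\mu}$ in $f(x)f(-x)$ is then $(-1)^\mu f_\mu^2\neq0$. This contradicts (\ref{f}) and proves (A). The choice $\nu=D-3$ gives the lower bound in (\ref{bounds}).

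The upper bound follows from the cubic form (\ref{cubic}). We use the variable $e$ of (\ref{cayley}) and define a new scalar $\varphi'$ by
\be
 \sigma=\Delta\,(1+\varphi')\;,\qquad
 \Delta=\det\big(\delta_a{}^b-\tfrac14\,e_{a\bar c}\,e^{b\bar c}\big)\;.
\ee
The two diagonal blocks of $1-\frac14e^2$ have the same determinant $\Delta$, which has degree $2D$. By Cramer's rule, $\Delta(1-\frac14e^2)^{-1}$ is a polynomial of degree at most $2D-2$. By the Cayley-Hamilton theorem, both are polynomials in $e^2$ and in traces of its powers, and so they are factorized. It follows that $\sigma$ and
\be
 \cW=(1+\varphi')\,\big(1-\tfrac12e\big)^2\,\Delta\,\big(1-\tfrac14e^2\big)^{-1}
\ee
have degree at most $2D+1$. Inserting them into (\ref{cubic}) and adding the quadratic gauge-fixing term for $h=-e$ and $\varphi'$, we obtain an admissible Lagrangian of degree at most $6D+3$. This establishes (\ref{bounds}).

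The growth of the degree is not a consequence of factorization, as the same method shows.

\noindent{\bf (A$'$)} \emph{Consider a Lorentz invariant Lagrangian for a symmetric tensor $h_{ij}$ and any scalars and vectors, with a single type of index and otherwise as in sec.~4.1. If it reproduces the tree amplitudes of three or more gravitons in Einstein gravity, its degree $N$ is at least $(D-3)/2$.}

Here the corners of the polygon are $n$ distinct axes, for any $n$ with $3\leq n\leq r$. The legs $h_{j,j+1}$ are transverse and traceless, and charge conservation again allows only ring vertices. For comparison we take Einstein gravity in de Donder gauge with $g=f(h)$, where $f=1+x+\cdots$ is now arbitrary, and we write $\tilde f=1/f$. On transverse components the Lagrangian is $\frac14\tr(\partial^ig\,\partial_ig^{-1})$ plus terms with several traces, which do not contribute to rings. Thus
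\be
 V_n^f=\frac12\sum_{j<l}\big(f_{l-j}\,\tilde f_{n-l+j}+\tilde f_{l-j}\,f_{n-l+j}\big)X_{jl}\;.
\ee
The coefficient of $\sum_ip_i^2$ is $\frac12(\tilde f_{n-1}-f_{n-1})$, and it can be shifted freely by changing $f_{n-1}$. The induction therefore goes through as before. For $n=3$ the kinematical fact is not needed, since all products $p_i\cdot p_j$ are combinations of the $p_i^2$.

Suppose that $2N<r$, and let $N<n\leq2N$. Then $V^f_{n+1}=0$ gives $\tilde f_n=f_n$, while $V_n^f=0$ and $f\tilde f=1$ give $\tilde f_n=-f_n$. Both coefficients thus vanish. Let $\mu,\tilde\mu\geq1$ be the largest indices not exceeding $N$ with $f_\mu\neq0$ and $\tilde f_{\tilde\mu}\neq0$. The coefficient of $x^{\mu+\tilde\mu}$ in $f\tilde f$ is $f_\mu\tilde f_{\tilde\mu}\neq0$, a contradiction. This proves (A$'$).

Polynomial forms of the Einstein action are known whose degree is linear in $D$, for instance $2D+2$ in a rescaled vielbein \cite{Fields}; see also \cite{Peres,Katanaev}. By (A$'$), no faster-than-linear growth is needed and no slower growth is possible.

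\subsection{The minimal set of auxiliary tensors}

We call a set of fields auxiliary if the quadratic form restricted to them has an inverse that is polynomial in the momentum, so that they can be integrated out locally. The last result is the following.

\noindent{\bf (B)} \emph{Let $D\geq5$, and consider an admissible Lagrangian of degree three in which all fields have rank at most two and the fields of types $(2,0)$ and $(0,2)$ are auxiliary. Then it contains at least two symmetric traceless tensors of type $(2,0)$ and at least two of type $(0,2)$.}

Further fields of type $(1,1)$ are allowed here. If they mix with $h$, they enter the external wave functions with constant coefficients, which does not affect the argument.

Consider the four-point ring $h_{1\bar1},h_{2\bar1},h_{2\bar2},h_{1\bar2}$. The channel of legs 1 and 3 has charge $\{1,2,\bar1,\bar2\}$, which no field carries. The $s$-channel has charge $\{1,2\}$, which is carried only by the components $(12)$ and $[12]$ of fields of type $(2,0)$. These have opposite parity under the exchange of the left axes 1 and 2, and so they do not mix. The same exchange shows that the coupling of legs 1 and 2 to a component $[12]$ is odd under $p_1\leftrightarrow p_2$. On shell this coupling depends only on $s$, and hence it vanishes.

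Let $v(s)$ be the vector of couplings of legs 1 and 2 to the symmetric components, and let $Q(s)$ be the kinetic matrix of these components. The entries of $v$, $Q$ and $Q^{-1}$ are polynomials. Legs 4 and 3 have the same couplings $v(s)$, by the exchange of the right axes. The $t$-channel is treated in the same way, with fields of type $(0,2)$. Comparison with (\ref{A4}) gives
\be
 -v^tQ^{-1}v\,(s)-\bar v^t\bar Q^{-1}\bar v\,(t)=\tfrac18(s+t)\;.
\ee
Since $s$ and $t$ are independent, $v^tQ^{-1}v$ is a polynomial of degree exactly one. With no symmetric tensor it would be zero. With one symmetric tensor, $Q$ would be a constant, because $Q$ and $Q^{-1}$ are both polynomial. Then $v^2/Q$ would be zero or have even degree. At least two tensors are therefore required on the left, and likewise on the right. This proves (B).

The Lagrangian of sec.~3 attains this bound. There $Q$ is off-diagonal, $\lambda$ couples with a constant and $m$ with a factor of $s$. Its $2D(D+1)$ auxiliary components exceed the number required by (B) only by the four traces. An irreducible tensor of fixed rank three or higher has at least of order $D^3$ components. For large $D$, allowing auxiliary fields of higher rank therefore cannot lower the count.

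\section{Summary and Outlook}

We have shown that gravity coupled to a 2-form and a dilaton has Feynman rules that are both cubic and left-right factorized, at every loop order and with no explicit dependence on the dimension. They follow from the form (\ref{cubic}) of double field theory. The auxiliary fields are the diagonal blocks of the rescaled generalized metric and their multipliers, which answers the question about a natural choice raised in \cite{Hohm}. The tree amplitudes alone show that this set is minimal among two-index auxiliary fields, up to traces. Without auxiliary tensors, the lowest possible degree grows linearly with the dimension.

Several questions remain. Each of our vertices is a sum of products of left and right factors, and we have not identified these factors with Yang-Mills numerators obeying color-kinematics duality, as the program of \cite{BDHK} would require. The constants in (\ref{bounds}) do not match, and our lower bounds give no information for $D=4$. Finally, the heterotic extension in sec.~2.1 covers only the classical bosonic action. It would be interesting to know whether Ramond-Ramond fields and fermions can be included with a comparably small set of auxiliary fields.

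\end{document}
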